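\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\sqrt\varepsilon}
\newcommand{\sM}{\sqrt M}
\newcommand{\p}{\partial}
\newcommand{\uu}{\mathfrak u}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\DD}{\mathfrak D}
\newcommand{\EE}{\mathscr E}
\newcommand{\VV}{\mathscr V}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Euler limit for data far from equilibrium]{Compressible Euler limit of the Boltzmann equation with a diffusive wall for initial data far from equilibrium}
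\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the compressible Euler limit of the hard sphere Boltzmann equation in a half-space with complete diffusive reflection, without assuming well-prepared data. As in the theorem of Jiang, Luo and Tang, the wall has the velocity and temperature of the Euler flow. The initial datum is independent of the Knudsen number $\eps$, is Maxwellian on the wall, and may be arbitrarily far from equilibrium elsewhere. After the nonlinear initial layer is subtracted, the solution converges uniformly, and in $L^2$ at the optimal rate $\eps$. This holds on a time interval determined by the Euler flow alone. Under one scalar condition at the wall, it holds on every interval on which that flow is smooth. The main tool is a nonlinear stability theorem that tolerates errors of size $\eps^{5/4}$.
\end{abstract}

\maketitle

\section{Introduction}

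\subsection{The Boltzmann equation with a diffusive wall}
For $x\in\R^3_+=\{x_3>0\}$ and $v\in\R^3$ we study
\begin{equation}\label{BE}
DF_\eps=\tfrac1\eps Q(F_\eps,F_\eps),\qquad F_\eps|_{t=0}=F_\eps^{in},\qquad D=\p_t+v\cdot\nabla_x .
\end{equation}
The symmetrized hard sphere operator is $Q(F,G)=Q^+(F,G)-\frac12(F\nu[G]+G\nu[F])$, where
\[
Q^+(F,G)=\iint_{\R^3\times\mathbb S^2}|(v-v_*)\cdot\sigma|F(v')G(v_*')\,d\sigma\,dv_*,\qquad
\nu[F]=2\pi\int|v-v_*|F(v_*)\,dv_*,
\]
$v'=v-[(v-v_*)\cdot\sigma]\sigma$ and $v_*'=v+v_*-v'$. On $\Sigma_-=\{x_3=0,\ v_3>0\}$ we impose complete diffusive reflection:
\begin{equation}\label{BC}
\gamma_wF_\eps:=\Big(F_\eps-M_w\int_{v_3'<0}|v_3'|F_\eps(v')\,dv'\Big)\Big|_{\Sigma_-}=0 .
\end{equation}
The expected limit is $M=\rho(2\pi T)^{-3/2}e^{-|v-\uu|^2/2T}$, where, with $D_t=\p_t+\uu\cdot\nabla$,
\begin{equation}\label{Euler}
D_t\rho+\rho\dv\uu=0,\quad \rho D_t\uu+\nabla(\rho T)=0,\quad D_tT+\tfrac23T\dv\uu=0,\quad \uu_3|_{x_3=0}=0 .
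\end{equation}
Following Jiang, Luo and Tang \cite{JLT}, we give the wall the velocity and temperature of the flow:
\begin{equation}\label{wall}
M_w=\rho^{-1}\sqrt{2\pi/T}\,M\quad\text{at }x_3=0 .
\end{equation}

In \cite{JLT} the limit is obtained when $F_\eps^{in}$ is a six-term Hilbert expansion, viscous and Knudsen layers included, plus a remainder of size $\eps^{5/2}$ in $L^2$. Even the datum $F^{in}_\eps=M|_{t=0}$ is in general not of that form. Our aim is to remove this preparation.

\begin{theorem}[Informal]
Let $F^{in}\ge0$ be independent of $\eps$, smooth in $x$, rapidly decreasing in $v$, and Maxwellian at $x_3=0$. Suppose that its moments launch a smooth solution of \eqref{Euler}. Then \eqref{BE}--\eqref{BC} with datum $F^{in}$ has a unique solution on a time interval independent of $\eps$, and
\[
F_\eps=M+\Pi_0(t/\eps)+O(\eps)\quad\text{in }L^2,
\]
where the initial layer $\Pi_0(s)$ decays exponentially in $s$.
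\end{theorem}

We add three comments.
\begin{enumerate}
\item Neither $F^{in}-M|_{t=0}$ nor the Euler flow is small.
\item No Gaussian bound is required of $F^{in}$. The restriction $\frac34T_\#\le T^{in}\le\frac54T_\#$ of \cite{JLT} is dropped.
\item The datum contains no boundary layer. The viscous and Knudsen layers form at the corner $t=x_3=0$, which also emits a singular sound wave.
\end{enumerate}

\subsection{Earlier work}
Without boundaries, the compressible Euler limit is due to Nishida \cite{Ni} and Caflisch \cite{Ca}; see also \cite{GJJ}. The initial layer was described formally by Grad \cite{Gr}, and was justified under smallness assumptions by Ukai and Asano \cite{UA} and Lachowicz \cite{La}. Duan and Li \cite{DLi} treat polynomial tails near flows of small amplitude, for kernels without cutoff.

For the formal theory with walls we refer to Sone \cite{So}. The limit in a half-space was proved for specular reflection in \cite{GHW,OW}, for small accommodation coefficients in \cite{JLT2}, and for \eqref{BC} in \cite{JLT}, which is the work closest to ours. These results concern well-prepared data. Incompressible Euler limits with order-one Prandtl layers are studied in \cite{JK,KN,JWWZ}. In the Navier--Stokes scaling, Wu and Ouyang \cite{WO} combine initial and boundary layers, under compatibility conditions that make both vanish at the corner. We know of no earlier proof of the compressible Euler limit with a diffusive wall and an initial layer of order one.

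\subsection{Notations}
We write $\bar x=(x_1,x_2)$, and a superscript $0$ denotes the trace at $x_3=0$. Put $w_k=\jv^{-k}$ and $\|\psi\|_{L^\infty_k}=\sup_v|\psi|/w_k$. A function is \emph{rapidly decreasing} if it lies in every $L^\infty_k$. The norm of $L^\infty_kL^p_x$ is $\sup_v\jv^k\|\psi(\cdot,v)\|_{L^p}$. The class $\mathscr S$ consists of the functions $\psi(x,v)$ that are $C^\infty$ as maps $\overline{\R^3_+}\to L^\infty_k$, with $x\mapsto\|\p_x^\alpha\psi(x)\|_{L^\infty_k}$ in $L^2\cap L^\infty$, for all $k,\alpha$. A function of $(t,x)$ or $(t,\bar x)$ is \emph{regular} if it belongs to $C^\infty([0,\tau];H^\infty)$. We fix $\chi\in C^\infty(\R)$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

Let $\nu=\nu[M]\ge2\nu_0\jv$ and
\[
\Gamma(f,f')=\tfrac1{\sM}Q(\sM f,\sM f'),\qquad Lf=-2\Gamma(\sM,f)=\nu f-Kf .
\]
We also write $2Q(M,p)=-\nu p+\mathcal Kp$, with $\mathcal Kp=2Q^+(M,p)-M\nu[p]$. The orthogonal projection onto $\ker L$ is $P$, and $f$ is \emph{microscopic} if $Pf=0$.

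Tangential derivatives are measured on the scale $\se$. Let $\mathcal H^j$ be $H^j(\R^2)$ with the norm $|\cdot|_j$, where
\[
|\psi|_j^2=\sum_{|\alpha|\le j}\|(\se\p_{\bar x})^\alpha\psi\|_{L^2(\R^2)}^2,\qquad
|\psi|_*=\sum_{|\alpha|\le3}\|(\se\p_{\bar x})^\alpha\psi\|_{L^\infty(\R^2)} .
\]
Then $|a\psi|_3\le C|a|_*|\psi|_3$. Rescaling the Sobolev inequalities gives
\begin{equation}\label{prod}
\|\psi\|_{L^\infty}\le C\eps^{-1/2}|\psi|_2,\qquad
|\psi\psi'|_3\le C\eps^{-1/2}\big(|\psi|_2|\psi'|_3+|\psi|_3|\psi'|_2\big).
\end{equation}
For $n(x_3)$, $\psi(x)$ and $f(x,v)$ we set
\begin{gather*}
\|n\|_Z=\|n\|_{L^2(\R_+)}+\se\sup|n|,\qquad \|\psi\|_E=\big\||\psi|_3\big\|_Z,\qquad
\|f\|_{(k)}=\sup_v\jv^k\|f(\cdot,v)\|_E,\\
\|f\|_2^2=\iint|f|_3^2\,dx_3dv,\qquad \|f\|_\nu=\|\jv^{1/2}f\|_2,\qquad \|f\|_{1/\nu}=\|\jv^{-1/2}f\|_2 .
\end{gather*}
On $\Sigma_-$ we use $[r]_k=\sup_{v_3>0}\jv^k|r|_3$. By \eqref{prod},
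\begin{equation}\label{alg}
\|\psi\|_{L^\infty}\le C\eps^{-1}\|\psi\|_E,\qquad \|\psi\psi'\|_E\le C\eps^{-1}\|\psi\|_E\|\psi'\|_E .
\end{equation}
Kinetic equations are understood in the mild sense. We choose Borel representatives for which the integral equations and the bounds hold pointwise. Constants never depend on $\eps$.

\subsection{Main results}
Fix $\tau>0$ and write $M^{in}=M|_{t=0}$. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $(\rho,\uu,T)$ solves \eqref{Euler} on $[0,\tau]$, $\inf\rho>0$, $\inf T>0$, and $(\rho-\rho_\#,\uu,T-T_\#)$ is regular for some constants $\rho_\#,T_\#$. The wall is given by \eqref{wall}.
\item[(H2)] $F^{in}\ge0$ has the same mass, momentum and energy as $M^{in}$ at every $x$. The difference $F^{in}-M^{in}$ belongs to $\mathscr S$ and vanishes at $x_3=0$.
\end{itemize}
The initial layer $\Pi_0(s,x,v)$ is defined by the spatially homogeneous equation
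\begin{equation}\label{Pi0}
\p_s\Pi_0=Q(M^{in}+\Pi_0,M^{in}+\Pi_0),\qquad \Pi_0|_{s=0}=F^{in}-M^{in}.
\end{equation}
We assume that \emph{one} of the next two conditions holds.
\begin{itemize}
\item[(a)] The function $\mathfrak d(\bar x)=\int_0^\infty\!\int v_3^2\,\p_{x_3}\Pi_0(s,\bar x,0,v)\,dv\,ds$ vanishes.
\item[(b)] The sound front that leaves the wall at $t=0$ remains a smooth graph and does not return. Precisely, with $c_s=\sqrt{5T/3}$ and coefficients evaluated at $x_3=\mathfrak h$, the problem
\[
\p_t\mathfrak h+\bar\uu\cdot\nabla_{\bar x}\mathfrak h=\uu_3+c_s\sqrt{1+|\nabla_{\bar x}\mathfrak h|^2},\qquad \mathfrak h|_{t=0}=0,
\]
has a solution in $C_b^\infty([0,\tau]\times\R^2)$ with $\mathfrak h\ge ct$ for some $c>0$.
\end{itemize}
By the method of characteristics, (b) always holds for small $\tau$, and it involves only the Euler flow. Condition (a) does not involve $\tau$. It holds if $\p_{x_3}(F^{in}-M^{in})=0$ on the wall, because $\p_{x_3}\Pi_0$ solves $\p_s\psi=2Q(M^{in},\psi)$ there.

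\begin{theorem}\label{main}
Assume {\rm(H1)}, {\rm(H2)}, and {\rm(a)} or {\rm(b)}. For every large $k$ there are $\eps_0,\eta_0,C>0$ with the following property. Let $\eps<\eps_0$, and let $F^{in}_\eps=F^{in}$ or, more generally,
\[
F_\eps^{in}\ge0,\qquad\|F^{in}_\eps-F^{in}\|_{(k)}\le\eta_0\eps^{5/4}.
\]
Then \eqref{BE}--\eqref{BC} has a unique solution on $[0,\tau]$ with $\jv^kF_\eps$ bounded. It is nonnegative, and for $0\le t\le\tau$
\begin{gather}
\|F_\eps-M-\Pi_0(\tfrac t\eps)\|_{L^\infty_kL^2_x}\le C\eps,\qquad
\|F_\eps-M-\Pi_0(\tfrac t\eps)\|_{L^\infty_kL^\infty_x}\le C\eps^{1/4},\label{rate}\\
\|F_\eps-M-\Pi_0(\tfrac t\eps)-\eps F_1-\eps\Pi_1(\tfrac t\eps)\|_{L^\infty_kL^2_x}\le C\eps^{5/4}.\label{rate2}
\end{gather}
The correctors $F_1$ and $\Pi_1$, defined in Section \ref{sec2}, are independent of $\eps$. Both $\Pi_0(s)$ and $\Pi_1(s)$ decay exponentially.
\end{theorem}

\begin{remark}
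The microscopic part of $F_1/\sM$ vanishes only where $\nabla T$ and the traceless strain of $\uu$ vanish. Hence \eqref{rate2} shows that the rate $\eps$ is optimal. We do not claim this for the uniform rate.

Examples of data are $F^{in}=(1-\alpha)M^{in}+\alpha\rho T^{-3/2}\Phi((v-\uu)/\sqrt T)|_{t=0}$. Here $\Phi\ge0$ is any Schwartz function with the mass, momentum and energy of the standard Gaussian, and $\alpha\in C_c^\infty(\overline{\R^3_+};[0,1])$ vanishes on the wall.
\end{remark}

\begin{remark}
Three cases are not covered: walls that differ from \eqref{wall}, data that are non-Maxwellian at order one on the wall itself, and times after (b) has failed when $\mathfrak d\not\equiv0$. Also, our perturbations $F^{in}_\eps-F^{in}$ may be much larger than the remainders in \cite{JLT}, but they must have three tangential derivatives on the scale $\se$.
\end{remark}

Theorem \ref{main} rests on a stability result. Fix $A>0$, $0<\lambda\le\nu_0/2$ and a rapidly decreasing $\phi(v)$. Put $\omega(t)=e^{-\lambda t/\eps}+\eps$. An \emph{approximate solution} is a function $F^a=M+\Pi+\sM a$ such that
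\begin{gather}
\int\Pi\,dv=0,\qquad|\Pi|_*\le e^{-2\lambda t/\eps}\phi(v),\qquad |a|_*\le A\se\,w_5,\label{A1}\\
DF^a-\tfrac1\eps Q(F^a,F^a)=-S_0-\sM S,\quad \gamma_wF^a=-r_0-\sM r,\quad \int_{v_3>0}v_3\sM r\,dv=0.\label{A2}
\end{gather}
With $R^{in}=F^{in}_\eps-F^a|_{t=0}$, its \emph{error} is
\begin{equation}\label{DD}
\begin{aligned}
\DD={}&\|R^{in}\|_{(k)}+\sup_t\omega^{-1}\big(\eps\|S_0\|_{(k-1)}+\se[r_0]_k\big)+\sup_t\big(\eps\|S\|_{(4)}+[r]_5\big)\\
&+\Big(\int_0^\tau\big(\|PS\|_2^2+\eps\|S\|_{1/\nu}^2\big)dt\Big)^{1/2}.
\end{aligned}
\end{equation}

\begin{theorem}\label{stab}
Assume {\rm(H1)}. For every large $k$ there are $\eta,\eps_0,C>0$, depending only on the Euler flow and on $A,\lambda,\phi,k$, such that the following holds. If $\eps<\eps_0$ and $\DD\le\eta\eps^{5/4}$, then \eqref{BE}--\eqref{BC} has a unique solution on $[0,\tau]$ with $\jv^kF_\eps$ bounded, and
\[
\sup_t\|F_\eps-F^a\|_{(k)}\le C\DD .
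\]
If $F_\eps^{in}\ge0$, then $F_\eps\ge0$.
\end{theorem}

Condition \eqref{A1} also allows viscous layers of amplitude $\se$, as in the expansions of \cite{GHW,JLT}.

\subsection{Sketch of ideas}
For general data the first Hilbert corrector already violates the compatibility conditions at the corner, so a smooth expansion of high order is not available. We stop at order $\eps$ and prove stability for correspondingly large errors. The exponent $5/4$ has a simple meaning: a perturbation of amplitude $\se$ on a ball of radius $\se$ has Reynolds number one and $L^2$ norm $\eps^{5/4}$.

The derivatives $\se\p_{\bar x}$ commute well enough with the collision operator and the boundary condition. We may therefore treat the remainder as an $\mathcal H^3$-valued function of the single space variable $x_3$, and apply Guo's $L^2$--$L^\infty$ method \cite{Gu,GJJ}. This alone gives the threshold $\eps^{3/2}$, which is insufficient. The additional gain comes from the fact that $\Gamma(Pf,Pf)$ involves only the velocity and temperature of $f$. The dissipation controls the increments in $x_3$ of exactly these fields (Lemma \ref{normal}). Using moment equations to gain integrability of $Pf$ is an idea from \cite{EGKM}.

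Tails, large temperature ratios and the large initial layer are handled by Caflisch's splitting \cite{Ca} with a high polynomial weight, in the spirit of \cite{AEP,GMM,DL}. The jump emitted by the corner is resolved by a progressive wave \cite{Lax} with a viscous profile. The weaker singularities are decomposed dyadically.

\subsection{Organization of the paper}
Section \ref{sec2} derives the equations for the profiles. Section \ref{sec3} solves them and constructs an approximate solution. Section \ref{sec4} proves Theorems \ref{stab} and \ref{main}. The collision estimates are in Appendix \ref{app}.

\section{Formal analysis}\label{sec2}

\subsection{Interior expansion}
Let $\widetilde D\psi=M^{-1/2}D(\sM\psi)$ and $\mathbf L=\widetilde D+\eps^{-1}L$. For $F=M+\eps\sM\psi$,
\begin{equation}\label{res}
M^{-1/2}\big(DF-\tfrac1\eps Q(F,F)\big)=M^{-1/2}DM+\eps\mathbf L\psi-\eps\Gamma(\psi,\psi).
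\end{equation}
Put $\mathbf c=(v-\uu)/\sqrt T$. For $U=(q,u,\theta)\in\R\times\R^3\times\R$ define
\begin{gather*}
e[U]=\Big(q+\frac{u\cdot\mathbf c}{\sqrt T}+\theta\,\frac{|\mathbf c|^2-5}2\Big)\sM,\\
\mathcal A=\big(\mathbf c\otimes\mathbf c-\tfrac13|\mathbf c|^2I\big)\sM,\qquad
\mathcal B=\tfrac12\mathbf c(|\mathbf c|^2-5)\sM .
\end{gather*}
The map $e$ parametrizes $\ker L$ by relative pressure, velocity and relative temperature. By \eqref{Euler}, $M^{-1/2}DM=\mathcal A:\nabla\uu+T^{-1/2}\mathcal B\cdot\nabla T$ is microscopic, and we set $f^\perp=-L^{-1}(M^{-1/2}DM)$.

Since $D=D_t+\sqrt T\mathbf c\cdot\nabla$, we have
\begin{gather}
\widetilde De[U]=e[\EE U]+\mathcal A:\nabla u+\sqrt T\mathcal B\cdot\nabla\theta+\mathscr NU,\label{De}\\
\EE U=D_tU+\big(\tfrac53\dv u,\ T\nabla q,\ \tfrac23\dv u\big)+\mathscr CU.\notag
\end{gather}
Here $\mathscr C$ is a regular matrix, and $\mathscr NU$ is microscopic and contains no derivative of $U$. The operator $\EE$ is the linearization of the Euler system. Define the regular function $\mathscr F$ by $e[\mathscr F]=-P\widetilde Df^\perp$. The first Hilbert corrector is $F_1=\sM(f^\perp+e[U_1])$, where
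\begin{equation}\label{U1}
\EE U_1=\mathscr F,\qquad u^0_{1,3}=0,\qquad U_1|_{t=0}=U^{in}.
\end{equation}

For profiles varying on the scale $\se$ we use the Chapman--Enskog form
\[
\mathfrak e[U]=e[U]-\eps L^{-1}\big(\mathcal A:\nabla u+\sqrt T\mathcal B\cdot\nabla\theta\big).
\]
From \eqref{De} and the isotropy and positivity of $L$,
\begin{equation}\label{CE}
\begin{aligned}
P\mathbf L\mathfrak e[U]&=e[\EE U-\eps\VV(\nabla)U]+O(\eps\nabla U),\\
(I-P)\mathbf L\mathfrak e[U]&=O(U,\eps\nabla U,\eps\nabla_{t,x}\nabla U),
\end{aligned}
\end{equation}
where
\[
\VV(\xi)U=\big(\kappa|\xi|^2\theta,\ \mu(|\xi|^2u+\tfrac13\xi\,\xi\cdot u),\ \kappa|\xi|^2\theta\big)
\]
and $\mu,\kappa$ are positive smooth functions of $(\rho,T)$. In \eqref{CE}, $O(\cdot)$ denotes a linear combination whose coefficients, with all their $(t,x)$-derivatives, are uniformly rapidly decreasing in $v$.

\subsection{Initial layer expansion}
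Let $s=t/\eps$ and $F_1^{in}=\sM(f^\perp+e[U^{in}])|_{t=0}$. The order that follows \eqref{Pi0} is
\begin{equation}\label{Pi1}
\begin{gathered}
\p_s\Pi_1=2Q(M^{in}+\Pi_0,\Pi_1)-v\cdot\nabla\Pi_0+2Q\big(s\,\p_tM|_{t=0}+F_1^{in},\Pi_0\big),\\
\Pi_1|_{s=0}=-F_1^{in}.
\end{gathered}
\end{equation}
Write $\mathfrak m\psi=\int(1,v,|v|^2)\psi\,dv$. We define $U^{in}$ by Grad's initial slip condition
\begin{equation}\label{slip}
\mathfrak mF_1^{in}=-\int_0^\infty\mathfrak m(v\cdot\nabla\Pi_0)\,ds,\qquad\text{so that}\qquad
\mathfrak m\Pi_1(s)=\int_s^\infty\mathfrak m(v\cdot\nabla\Pi_0)\,ds'.
\end{equation}
Since $\mathfrak m\Pi_0=0$, the function $\Pi_1$ has zero mass. By (H2), $\Pi_0$ vanishes on the wall, and hence $\rho u_3^{in}=-\mathfrak d$ there. Thus (a) is the compatibility condition of order zero for \eqref{U1}. We assume none of the higher ones.

\subsection{Knudsen boundary layer}
With $\xi=x_3/\eps$ we look for a decaying $f^{bb}(t,\bar x,\xi,v)$ and for $U^{sl}=(q^{sl},\bar u^{sl},0,\theta^{sl})(t,\bar x)$ such that
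\begin{equation}\label{Kn}
v_3\p_\xi f^{bb}+L^0f^{bb}=0,\qquad f^\perp+f^{bb}+e[U^{sl}]=0\quad\text{on }\Sigma_- .
\end{equation}
Each of the three terms has zero mass flux $\int v_3\sM(\cdot)\,dv$ at the wall. Therefore
\begin{equation}\label{KnBC}
\gamma_w\big(\sM(f^\perp+f^{bb}+e[U])\big)=0\qquad\text{whenever }(u,\theta)^0=(\bar u^{sl},0,\theta^{sl}).
\end{equation}

\subsection{Viscous boundary layer}
The trace of the interior corrector does not have these slip values. We correct it by
\begin{equation}\label{Ub}
U^b=\big(\se q^b,\ \bar u^b,\ \se(u^b_3-\chi(x_3)u_3^b|_{\zeta=0}),\ \theta^b\big),\qquad\zeta=x_3/\se .
\end{equation}
Let $D_t^b=\p_t+\bar\uu^0\cdot\nabla_{\bar x}+(\p_{x_3}\uu_3)^0\zeta\p_\zeta$ and $(C_q,\bar C,C_3,C_\theta)=\mathscr C^0(0,\bar u^b,0,\theta^b)$. The terms of order one in $(\EE-\eps\VV(\nabla))U^b$ cancel if
\begin{gather}
D_t^b\bar u^b+\bar C=\mu^0\p_\zeta^2\bar u^b,\qquad D_t^b\theta^b+C_\theta-\tfrac25C_q=\tfrac35\kappa^0\p_\zeta^2\theta^b,\label{Pr}\\
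\p_\zeta u_3^b=\tfrac35(\kappa^0\p_\zeta^2\theta^b-C_q)-\dv_{\bar x}\bar u^b,\qquad T^0\p_\zeta q^b=-C_3 .\label{Pr2}
\end{gather}
The equations \eqref{Pr2} are integrated from $\zeta=\infty$.

\section{Uniform bounds for the expansion}\label{sec3}

\subsection{The kinetic layers}

\begin{lemma}\label{IL}
There is $\lambda\in(0,\nu_0/2]$ such that $e^{3\lambda s}\Pi_0(s)$ and $e^{3\lambda s}\Pi_1(s)$ are bounded in $\mathscr S$ for $s\ge0$. Moreover $U^{in}\in H^\infty$.
\end{lemma}

\begin{proof}
In this proof $M$ stands for $M^{in}(x)$, and constants are uniform in $x$.

\emph{Step 1: decay of $\Pi_0$.} We use two known facts about the homogeneous hard sphere solution $G=M+\Pi_0$. If the data are bounded in every $L^\infty_k$ and their mass is bounded below, then $G$ is bounded in every $L^\infty_k$ uniformly in $s$, and $\nu[G]\ge c>0$ \cite{Car,Ar}. Also $\int\jv^2|\Pi_0|\,dv\le Ce^{-cs}$, with constants uniform for $(\rho,\uu,T)$ in compact sets \cite{LM}. Now
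\[
\p_s\Pi_0+\nu[G]\Pi_0=Q^+(\Pi_0,G+M)-M\nu[\Pi_0].
\]
By \eqref{Carl}, the gain term is at most $C\int|\Pi_0(y)||v-y|^{-1}dy\le C\|\Pi_0\|_{L^1}^{2/3}$. Hence $\Pi_0$ decays exponentially in $L^\infty$. By interpolation it decays in every $L^\infty_k$, at a rate independent of $k$.

\emph{Step 2: a linear estimate.} Let $\Xi$ have zero mass and satisfy the bounds just proved for $\Pi_0$. We claim that solutions of $\p_s\psi=2Q(M+\Xi,\psi)+h$ obey
\begin{equation}\label{homlin}
\sup_se^{\lambda's}\|\psi\|_{L^\infty_k}\le C_k\Big(\|\psi(0)\|_{L^\infty_k}+\sup_se^{\lambda's}\big(\|h\|_{L^\infty_k}+|\mathfrak m\psi|\big)\Big)
\end{equation}
for all large $k$ and $0<\lambda'\le\lambda_0$, where $\lambda_0$ is independent of $k$.

Zero mass gives $\nu[\Xi]=2\pi\int(|v-v_*|-|v|)\Xi\,dv_*=O(1)$. So by \eqref{gain}, for large $k$,
\[
|\mathcal K\psi|+|2Q(\Xi,\psi)|\le(\tfrac12\nu_0\jv+C_k)w_k\|\psi\|_{L^\infty_k}.
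\]
Duhamel's formula shows that the problem is well posed in $L^\infty_k$, with at most exponential growth. This proves \eqref{homlin} on any fixed interval $[0,s_0]$.

For $s\ge s_0$ write $\psi=p+\sM f$, with $f(s_0)=0$ and
\[
\p_sp+\nu p=\one_{|v|>N}\mathcal Kp+2Q(\Xi,\psi)+h,\qquad \p_sf+Lf=\one_{|v|\le N}M^{-1/2}\mathcal Kp .
\]
Let $\|\cdot\|$ denote $\sup_{s_0\le s\le s_1}e^{\lambda's}\|\cdot\|_{L^\infty_k}$. For large $N$, Duhamel's formula gives
\[
\|p\|\le C\big(e^{\lambda's_0}\|\psi(s_0)\|_{L^\infty_k}+\|h\|+e^{-cs_0}\|\psi\|\big).
\]
The part $Pf$ is determined by $\mathfrak m\psi-\mathfrak mp$. The spectral gap of $L$ bounds $e^{\lambda's}\|(I-P)f\|_{L^2}$ by $C\|p\|$. Since $K:L^2\to L^\infty$, one more use of Duhamel's formula gives $\|\sM f\|\le C(\|p\|+\sup e^{\lambda's}|\mathfrak m\psi|)$. Fix $s_0$ large, absorb $\|\psi\|$, and let $s_1\to\infty$.

\emph{Step 3: derivatives.} The function $\Pi_0$ solves the equation of Step 2 with $\Xi=\Pi_0/2$ and $h=0$. Its difference quotients in $x$ solve it with $\Xi$ an average of two values of $\Pi_0$. Passing to the limit and iterating, $\p_x^\alpha\Pi_0$ solves it with $\Xi=\Pi_0$. Each source term is a collision term in which one factor is a lower derivative of $\Pi_0$ and the other is bounded in every $L^\infty_k$. Moreover $\mathfrak m\p^\alpha_x\Pi_0=0$. Induction in \eqref{homlin}, followed by the $L^2_x\cap L^\infty_x$ norm, gives the claim for $\Pi_0$. Then \eqref{slip} gives $U^{in}\in H^\infty$ and the decay of $\mathfrak m\Pi_1$. The same induction applies to \eqref{Pi1} with a smaller rate.
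\end{proof}

\begin{lemma}\label{KL}
Problem \eqref{Kn} has a solution with $U^{sl}$ regular. For some $\beta>0$ and all $\alpha$, the function $\sup_{\xi,v}e^{\beta\xi}\jv^8|\p^\alpha_{t,\bar x}f^{bb}|$ is bounded in $L^2_{\bar x}\cap L^\infty_{\bar x}$, uniformly in $t$.
\end{lemma}

\begin{proof}
Consider a constant Maxwellian with $\uu_3=0$, and small $\beta_1>\beta_2>0$. Huang and Wang \cite[Theorem 1.5]{HW} prove the following. Let $h$ be microscopic, let $e^{\beta_1\xi}\jv^7h$ and $\jv^8r$ be bounded, and let $\int_{v_3>0}v_3\sM r\,dv=0$. Then there are unique $f$ and $f^\infty=e[(0,\bar u,0,\theta)]$ with
\[
v_3\p_\xi f+Lf=h,\qquad\gamma_w(\sM(f+f^\infty))=\sM r,
\]
such that $e^{\beta_2\xi}\jv^8f$ and $(\bar u,\theta)$ are bounded by the norms of the data. Translation and dilation in $v$ reduce to their normalization, so the constants are locally uniform in $(\rho,\bar\uu,T)$.

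Allowing an additional multiple of $\sM$ in $f^\infty$, we can instead prescribe $f+f^\infty=\psi$ on $\Sigma_-$, for any $\psi\in L^\infty_8$. The solution is still unique, by the flux argument used for \eqref{KnBC}. As in \cite{BCN}, the condition $Ph=0$ can also be dropped. Take a basis $(e_i)$ of $\ker L$ and polynomial multiples $\psi_i$ of $\sM$ with $\int v_3\psi_ie_j\,dv=\delta_{ij}$. Subtracting $-\sum_i\psi_i\int_\xi^\infty\!\int he_i\,dv\,d\xi'$ from $f$ leaves a microscopic source.

The difference of the solutions for two parameter values solves a problem of this unconstrained type. Its data involve the differences of $L$ and of $e$, which depend smoothly on the parameters. So the solution operator is $C^\infty$ in $(\rho,\bar\uu,T)$, with an arbitrarily small loss in the decay rate. Finally, the trace of $f^\perp$ is a linear combination of the regular functions $(\nabla\uu)^0,(\nabla T)^0$, with coefficients smooth in these parameters.
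\end{proof}

\subsection{The sound front}
Let $\delta\in(0,1)$ be a parameter, to be fixed independently of $\eps$. Constants written $C$ do not depend on it, while $C_\delta$ may. In case (a), put $W=U^f=0$ and skip this subsection.

Assume (b), and extend the Euler fields smoothly across the wall. By smooth dependence of characteristics on their data, the equation in (b) has solutions $\mathfrak h_z$ with initial value $z$, for small $|z|$. The derivative $\p_z\mathfrak h_z$ solves a homogeneous linear transport equation, so it is bounded above and below. The relation $\varphi(t,\bar x,\mathfrak h_z)=z$ defines, in a uniform tube around the front, a phase with
\[
D_t\varphi+c_s|\nabla\varphi|=0,\qquad\varphi|_{t=0}=x_3,\qquad C^{-1}\le\p_{x_3}\varphi\le C .
\]
Let $\mathbb A$ be the principal symbol of $\EE$ at $d\varphi$, and $\mathbf n=\nabla\varphi/|\nabla\varphi|$. Zero is a simple eigenvalue of $\mathbb A$, with right and left eigenvectors
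\[
\mathbf r=(\tfrac53,c_s\mathbf n,\tfrac23),\qquad\mathbf l=(\tfrac3{10},\tfrac1{2c_s}\mathbf n,0).
\]
For a scalar function $\alpha$,
\begin{equation}\label{ray}
\begin{gathered}
\mathbf l\cdot\EE(\alpha\mathbf r)=(D_t+c_s\mathbf n\cdot\nabla)\alpha+(\mathbf l\cdot\EE\mathbf r)\alpha,\\
\mathbf l\cdot\VV(\nabla\varphi)\mathbf r=(\tfrac15\kappa+\tfrac23\mu)|\nabla\varphi|^2>0 .
\end{gathered}
\end{equation}
The rays, that is, the integral curves of $D_t+c_s\mathbf n\cdot\nabla$, lie in the level sets of $\varphi$.

Solve successively $\mathbb Aa_0=0$ and $(j+1)\mathbb Aa_{j+1}=-\EE a_j$. By \eqref{ray}, the solvability condition $\mathbf l\cdot\EE a_j=0$ is a transport equation for the $\mathbf r$-component of $a_j$. We take initial values supported in a fixed smaller tube, such that the $u_3$-component of $a_0$ equals $u_3^{in}$ at $t=x_3=0$. A Borel sum $W\sim\sum\varphi^ja_j$ is regular and supported in the tube. It satisfies
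\[
\mathbb AW=\varphi\widetilde W\ \text{with $\widetilde W$ regular},\qquad\EE W\text{ vanishes to infinite order on }\{\varphi=0\}.
\]
Thus $\EE(\one_{\varphi>0}W)=\one_{\varphi>0}\EE W$ is regular, and $\one_{\varphi>0}W$ has zero trace on the wall.

\begin{lemma}\label{front}
There is a function $U^f$, vanishing for $x_3\le\eps$, such that, uniformly in $t$,
\begin{gather*}
\|(\EE-\eps\VV(\nabla))U^f-\one_{\varphi>0}\EE W\|_E\le C_\delta\se,\qquad\|U^f-\one_{\varphi>0}W\|_{L^2}\le C_\delta\eps^{1/4},\\
\|(U^f-W)|_{t=0}\|_E\le C\delta^{1/2}\eps^{1/4}+C_\delta\se .
\end{gather*}
All the derivatives $(\se\nabla_{t,x})^\alpha U^f$ are bounded in $E\cap L^\infty$, uniformly in $\eps$.
\end{lemma}

\begin{proof}
Let $H(y)=1-\chi(y/\delta)$. For a scalar function $\Psi(t,x,y)$ put
\[
J=yH'\widetilde W+\EE(\Psi\mathbf r)-\VV(\nabla\varphi)\big(H''W+\p_y^2\Psi\,\mathbf r\big),
\]
where $\EE$ acts at fixed $y$. By \eqref{ray}, the equation $\mathbf l\cdot J=0$ is, along each ray, a heat equation in $y\in\R$. Its coefficients are independent of $y$, and its source is supported in $\delta\le y\le2\delta$. Let $\Psi$ be the solution with zero initial value. It is regular in $(t,x)$ and of Schwartz class in $y$. By the equation, all its derivatives vanish on $\{t=0,\ y\le\delta\}$.

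Set $\Psi_1=-\mathbb A^{-1}\int_{-\infty}^yJ\,dy'$, the inverse being taken on $\ker\mathbf l$, and
\[
U=\big(HW+\Psi\mathbf r+\se\Psi_1\big)\big|_{y=\varphi/\se}.
\]
The chain rule gives
\[
(\EE-\eps\VV(\nabla))U=H\EE W+J+\mathbb A\p_y\Psi_1+O(\se)=H\EE W+O(\se)\quad\text{in }E.
\]
The function $(H-\one_{\varphi>0})\EE W$ is $O(\eps^m)$ for every $m$. The remaining bounds follow by rescaling $\varphi$. For the last one, note that $U-W=-\chi(x_3/\delta\se)W+\se\Psi_1$ at $t=0$.

Where $x_3\le2\eps$, condition (b) gives $y\le C\se-ct/\se<\delta$. There $H=0$, and $\Psi,\Psi_1$ and all their derivatives are $O(t^m\langle y\rangle^{-m})=O(\eps^{m/2})$ for every $m$. Hence $U^f=(1-\chi(x_3/\eps))U$ satisfies the same estimates.
\end{proof}

\subsection{The interior corrector and the viscous layer}
We use the well-posedness of the linearized Euler system \cite{Sc}, \cite[Section 3]{GHW}. For a regular source and $H^\infty$ data satisfying the compatibility conditions of all orders, the problem for $\EE$ with $u_3^0=0$ has a regular solution. If the source vanishes, then $\|U(t)\|_{H^j}\le C_j\|U(0)\|_{H^j}$ for $j=0$ and for $j\ge3$.

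Consider the source $\mathscr F-\one_{\varphi>0}\EE W$ and the datum $U^{in}-W|_{t=0}$. In both cases (a) and (b), the condition of order zero holds. Let $\mathbf r_0=(\frac53,0,0,c_s,\frac23)|_{t=x_3=0}$. Adding $x_3^j\alpha(\bar x)\mathbf r_0$ to the datum changes $\p_t^ju_3|_{t=x_3=0}$ by $j!(-c_s)^jc_s\alpha$, and does not affect lower orders. By Borel's lemma there is $U^c\in H^\infty$, vanishing on the wall, such that $U^{in}-W|_{t=0}-U^c$ is compatible to all orders. Let $U^s$ be the regular solution of
\[
\EE U^s=\mathscr F-\one_{\varphi>0}\EE W,\qquad (u_3^s)^0=0,\qquad U^s|_{t=0}=U^{in}-W|_{t=0}-\chi(x_3/\delta)U^c .
\]
For $\ell=2^{-j}\delta$, $j\ge0$, let $U_\ell$ solve
\[
\EE U_\ell=0,\qquad u_{\ell,3}^0=0,\qquad U_\ell|_{t=0}=\big(\chi(x_3/\ell)-\chi(2x_3/\ell)\big)U^c .
\]
These data vanish near the wall, so they are compatible. Since $U^c=O(x_3)$, the cited estimate and interpolation give $\|U_\ell(t)\|_{H^j}\le C_j\ell^{3/2-j}$ for all $j\ge0$. The $L^2$ solution of \eqref{U1} is
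\begin{equation}\label{U1sum}
U_1=\one_{\varphi>0}W+U^s+\sum_\ell U_\ell .
\end{equation}

We retain only the terms with $\ell\ge\se$. For these, the equation and the trace and Agmon inequalities give
\begin{equation}\label{dy}
\|(U_\ell,\nabla_{t,x}U_\ell)\|_E\le C\ell^{1/2},\qquad|U_\ell|_3\le C\ell,\qquad|\nabla_{t,x}U_\ell|_3+|U_\ell|_*\le C,
\end{equation}
where the last two bounds hold at every $x_3$. We cancel their traces by
\[
\widehat U_\ell=-\chi(x_3/d)\,(0,\bar u_\ell^0,0,\theta_\ell^0),\qquad d=\se\,\ell\ge\eps .
\]
This function vanishes at $t=0$. The only normal derivative in $\EE\widehat U_\ell$ is $\uu_3\p_{x_3}$, and $|\uu_3|_*\le Cx_3$. Hence
\begin{equation}\label{lift}
\|\EE\widehat U_\ell\|_E+\se\|(\widehat U_\ell,\nabla_{t,x}\widehat U_\ell)\|_E\le C\big(d^{1/2}+\se\,\ell d^{-1/2}\big)\le C\eps^{1/4}\ell^{1/2}.
\end{equation}

It remains to solve \eqref{Pr} with the regular boundary value
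\[
(\bar u^b,\theta^b)|_{\zeta=0}=(\bar u^{sl},\theta^{sl})-(\bar u^s,\theta^s)^0 .
\]
The compatibility conditions determine the even Taylor coefficients in $\zeta$ of the initial value, once the odd ones are set to zero. Take a Borel sum, and cut it off so close to $\zeta=0$ that its norm in $L^2_\zeta H^3_{\bar x}$ is at most $\delta^{1/2}$.

In coordinates that follow $\bar\uu^0$, and after a dilation of $\zeta$, \eqref{Pr} is a one-dimensional parabolic system with coefficients independent of $\zeta$. It is solved by lifting the boundary value, odd reflection and the Fourier transform. Since the data are compatible, the solution is regular and rapidly decreasing in $\zeta$, with all its derivatives. So \eqref{Ub}--\eqref{Pr2} and Taylor's formula give
\begin{equation}\label{Ubest}
\begin{gathered}
\|(\EE-\eps\VV(\nabla))U^b\|_E\le C_\delta\se,\qquad\|U^b\|_{L^2}\le C_\delta\eps^{1/4},\\
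\|U^b|_{t=0}\|_E\le C\delta^{1/2}\eps^{1/4}+C_\delta\se .
\end{gathered}
\end{equation}
All the derivatives $(\se\nabla_{t,x})^\alpha U^b$ are bounded in $E\cap L^\infty$.

\subsection{Truncation}
Define
\begin{equation}\label{Fa}
\begin{gathered}
\psi_\eps=f^\perp+e\Big[U^s+\sum_{\ell\ge\se}(U_\ell+\widehat U_\ell)\Big]+\mathfrak e[U^f+U^b]+f^{bb}(t,\bar x,x_3/\eps,v),\\
F^a=M+\Pi+\eps\sM\psi_\eps,\qquad\Pi=(\Pi_0+\eps\Pi_1)(t/\eps).
\end{gathered}
\end{equation}

\begin{proposition}\label{approx}
For $\eps\le\eps(\delta)$, the function $F^a$ is an approximate solution with $A=1$ and with $\lambda,\phi$ independent of $\delta$. For the datum $F^{in}$ its error satisfies
\[
\DD\le C\delta^{1/2}\eps^{5/4}+C_\delta\eps^{3/2}|\log\eps| .
\]
Moreover $\sup_t\|\sM\psi_\eps-F_1\|_{L^\infty_kL^2_x}\le C_\delta\eps^{1/4}$.
\end{proposition}

\begin{proof}
The preceding bounds give
\begin{equation}\label{psib}
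|\psi_\eps|_*\le C_\delta|\log\eps|\,w_5,\qquad\|\psi_\eps\|_{(5)}+\se\|\p_t\psi_\eps\|_{(5)}\le C_\delta .
\end{equation}
With Lemma \ref{IL}, this proves \eqref{A1}. The terms omitted from \eqref{U1sum} sum to $O(\eps^{3/4})$ in $L^2$, and also in $E$ at $t=0$. Together with Lemmas \ref{KL} and \ref{front}, \eqref{dy} and \eqref{Ubest}, this gives the last assertion and
\begin{equation}\label{init}
\eps^{-1}\|R^{in}\|_{(k)}=\|\sM\psi_\eps|_{t=0}-F_1^{in}\|_{(k)}\le C\delta^{1/2}\eps^{1/4}+C_\delta\se .
\end{equation}

\emph{The source $S$.} Let $-S$ be the right side of \eqref{res} with $\psi=\psi_\eps$. Its contribution to $\DD$ is at most $C\sup_t(\|PS\|_{(4)}+\se\|S\|_{(4)})$. We bound this quantity term by term.
\begin{itemize}
\item The term $M^{-1/2}DM$ cancels $Lf^\perp$. The function $\widetilde Df^\perp+\mathbf L(e[U^s]+\mathfrak e[U^f+U^b])$ is $O(1)$ and its $P$-part is $O(\se)$, by \eqref{CE}, Lemma \ref{front} and \eqref{Ubest}. The contribution is at most $C_\delta\eps^{3/2}$.
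\item We have $\mathbf Lf^{bb}=(\p_t+\bar v\cdot\nabla_{\bar x}+D\log\sM)f^{bb}+\eps^{-1}(L-L^0)f^{bb}$. Hence $|\mathbf Lf^{bb}|_3\le Ce^{-\beta x_3/2\eps}w_5$, which contributes at most $C\eps^{3/2}$.
\item By \eqref{De}, \eqref{dy} and \eqref{lift}, the dyadic terms contribute at most $C\eps^{5/4}\sum\ell^{1/2}\le C\delta^{1/2}\eps^{5/4}$.
\item The microscopic term $\eps\Gamma(\psi_\eps,\psi_\eps)$ contributes at most $C_\delta\eps^{3/2}|\log\eps|$, by \eqref{psib} and \eqref{Gam}.
\end{itemize}

\emph{The source $S_0$.} By \eqref{Pi0} and \eqref{Pi1}, the rest of the residual is given by
\begin{align*}
S_0={}&-\eps v\cdot\nabla\Pi_1+\eps Q(\Pi_1,\Pi_1)+2Q(M-M^{in}+\eps\sM\psi_\eps,\Pi_1)\\
&+\tfrac2\eps Q\big(M-M^{in}-t\,\p_tM|_{t=0},\Pi_0\big)+2Q(\sM\psi_\eps-F_1^{in},\Pi_0).
\end{align*}
The first four terms are $O(\eps(1+s)^2e^{-3\lambda s})$. For the last one we use \eqref{init} and the bound on $\p_t\psi_\eps$ in \eqref{psib}. Thus $\|S_0\|_{(k-1)}\le(C\delta^{1/2}\eps^{1/4}+C_\delta\se)\omega$.

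\emph{The boundary.} We have $\gamma_wM=\gamma_w\Pi_0=0$, and $r_0=-\eps\gamma_w\Pi_1$ satisfies $[r_0]_k\le C\eps\omega$. The fluid variables in \eqref{Fa} add up to the trace required in \eqref{KnBC}. Therefore
\[
\sM r=-\eps\gamma_w\big(\sM(\mathfrak e[U^b]-e[U^b])\big).
\]
The difference $\mathfrak e[U^b]-e[U^b]$ is microscopic and $O(\se)$. So $r$ has zero flux, and $[r]_5\le C_\delta\eps^{3/2}$.
\end{proof}

\section{Uniform bounds for the remainder: proof of Theorems \ref{stab} and \ref{main}}\label{sec4}

We write $F_\eps-F^a=p+\sM f$ and first study the linear system
\begin{equation}\label{lin}
\begin{aligned}
Dp+\tfrac1\eps\nu p={}&\tfrac1\eps\big[\one_{|v|>N}\mathcal Kp+2Q(\Pi+\sM a,p)+2Q(\Pi,\sM f)\big]\\
&-\one_{|v|>\eps^{-1/4}}(D\sM)f+S_0,\\
Df+\tfrac1\eps Lf={}&\tfrac1\eps\big[\one_{|v|\le N}M^{-1/2}\mathcal Kp+2\Gamma(a,f)\big]-bf+S,
\end{aligned}
\end{equation}
with $\gamma_wp=r_0$, $\gamma_w(\sM f)=\sM r$ and $(p,f)|_{t=0}=(R^{in},0)$. Here $b=\one_{|v|\le\eps^{-1/4}}D\log\sM$, so that
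\begin{equation}\label{bb}
|b|_*\le C\min(\jv^3,\eps^{-1/2}\jv).
\end{equation}
In the three lemmas below, the data are arbitrary subject to the flux condition on $r$, and $\DD$ is their norm \eqref{DD}. The numbers $k$ and $N$ are fixed in Subsection \ref{ssinf}, and $\eps$ is small.

Put $g=(I-P)f$. Write $Pf=e[(q,u,\theta)]$ and $V=(u,\theta)$. For $\Lambda\ge1$ let
\[
\Theta(t)=\exp\Big(\frac\Lambda\eps\int_0^t\omega\,ds\Big),\qquad X=\sup_t\frac{\|p\|_{(k)}}{\omega\Theta},\qquad Y=\sup_t\frac{\|f\|_{(5)}}\Theta .
\]
Note that $1\le\Theta\le e^{\Lambda(\tau+1/\lambda)}$.

\begin{lemma}[$L^2$ estimates]\label{L2}
With $C$ independent of $\Lambda$,
\[
\|f(t)\|_2^2+\frac1\eps\int_0^t\|g\|_\nu^2\,ds\le C\DD^2+\frac C\Lambda(X^2+Y^2)\Theta(t)^2 .
\]
\end{lemma}

\begin{lemma}[$L^\infty$ estimates]\label{Linf}
System \eqref{lin} has a unique solution with $X+Y<\infty$. For large $\Lambda$, and with $C$ independent of $\Lambda$,
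\[
X\le C(\DD+Y/\Lambda),\qquad Y\le C\big(\DD+X+\sup_t\Theta^{-1}\|f\|_2\big).
\]
\end{lemma}

Fixing $\Lambda$ large in these two lemmas, we obtain
\begin{equation}\label{lin1}
\sup_t\omega^{-1}\|p\|_{(k)}+\sup_t\|f\|_{(5)}+\Big(\frac1\eps\int_0^\tau\|g\|_\nu^2\,dt\Big)^{1/2}\le C\DD .
\end{equation}

\begin{lemma}[Normal regularity]\label{normal}
Let $V_\ell(x_3)=\ell^{-1}\int_{x_3}^{x_3+\ell}V$. Then
\begin{equation}\label{lin2}
\eps^{1/4}\|V_\eps\|_{L^2_tL^\infty_{x_3}\mathcal H^2}+\eps^{-1/4}\|V-V_\eps\|_{L^2_tL^2_{x_3}\mathcal H^2}\le C\DD .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $\tn{(p,f)}$ be the sum of the left sides of \eqref{lin1} and \eqref{lin2}. For two pairs, define
\[
S_0'=\tfrac1\eps\big[Q(p,p'+\sM f')+Q(\sM f,p')\big],\qquad S'=\tfrac1\eps\Gamma(f,f').
\]
If $(p,f)$ solves \eqref{lin} with these sources added and $(p',f')=(p,f)$, then $F^a+p+\sM f$ solves \eqref{BE}--\eqref{BC}. We claim that the norm \eqref{DD} of $(S_0',S')$ is at most
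\begin{equation}\label{bil}
C\eps^{-5/4}\,\tn{(p,f)}\;\tn{(p',f')}.
\end{equation}

Normalize both pairs to have norm one. By \eqref{alg}, \eqref{gain} and \eqref{Gam},
\[
\omega^{-1}\eps\|S_0'\|_{(k-1)}+\eps\|S'\|_{(4)}\le C\eps^{-1}.
\]
Since $PS'=0$, it remains to show that $\|\Gamma(f,f')\|_{1/\nu}$ is $O(\eps^{-3/4})$ in $L^2_t$. Split
\[
\Gamma(f,f')=\Gamma(g,f')+\Gamma(Pf,g')+\Gamma(Pf,Pf').
\]
We have $|f'|_3+|Pf|_3\le C\eps^{-1/2}w_5$. By \eqref{prod} and \eqref{Gam}, the first two terms have norm at most $C\eps^{-1}(\|g\|_\nu+\|g'\|_\nu)$, which is $O(\eps^{-1/2})$ in $L^2_t$.

Because $\Gamma(\sM,Pf)=0$, the third term is a bilinear form in $V$ and $V'$ alone. Its coefficients are rapidly decreasing in $v$. By \eqref{prod}, its norm is bounded by $C\eps^{-1/2}$ times the $L^2_{t,x_3}$ norm of $|V|_2|V'|_3+|V|_3|V'|_2$. Now
\begin{align*}
\big\||V|_2|V'|_3\big\|_{L^2_{t,x_3}}&\le\|V_\eps\|_{L^2_tL^\infty_{x_3}\mathcal H^2}\|V'\|_{L^\infty_tL^2_{x_3}\mathcal H^3}+\|V-V_\eps\|_{L^2_{t,x_3}\mathcal H^2}\|V'\|_{L^\infty_{t,x_3}\mathcal H^3}\\
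&\le C\big(\eps^{-1/4}+\eps^{1/4}\eps^{-1/2}\big),
\end{align*}
and the other product is symmetric. This proves \eqref{bil}.

For $\DD\le\eta\eps^{5/4}$ with $\eta$ small, the contraction principle now gives a solution with $\tn{(p,f)}\le C\DD$. Positivity and uniqueness are proved in Subsection \ref{sspos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\lambda,\phi$ from Proposition \ref{approx}, and $k,\eta$ from Theorem \ref{stab} with $A=1$. These do not depend on $\delta$. Fix $\delta$ so that $C\delta^{1/2}\le\eta/4$ in Proposition \ref{approx}, and put $\eta_0=\eta/4$. Then $\DD\le\eta\eps^{5/4}$ for small $\eps$, and Theorem \ref{stab} gives the solution. The difference $F_\eps-F^a$ is $O(\eps^{5/4})$ in $L^\infty_kL^2_x$, and by \eqref{alg} it is $O(\eps^{1/4})$ in $L^\infty_kL^\infty_x$. Estimates \eqref{rate} and \eqref{rate2} follow from \eqref{Fa}, \eqref{psib} and the last assertion of Proposition \ref{approx}.
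\end{proof}

\subsection{$L^2$ estimates: proof of Lemma \ref{L2}}
Let $\langle\cdot,\cdot\rangle$ be the scalar product of $\|\cdot\|_2$. Every commutator of $(\se\p_{\bar x})^\alpha$ with $P$ or $L$ carries a factor $\se$. In particular, if $\psi$ is microscopic, then $P(\se\p_{\bar x})^\alpha\psi$ is $O(\se)$ relative to $\psi$. Together with the coercivity of $L$, this gives
\[
\langle Lg,g\rangle\ge c\|g\|_\nu^2,\qquad|\langle\psi,Pf\rangle|\le C\se\|\psi\|_{1/\nu}\|f\|_2\quad\text{if }P\psi=0 .
\]
We apply the second bound to $Lg$, to $\Gamma(a,f)$ and to $(I-P)S$. By \eqref{A1} and \eqref{Gam}, $\|\Gamma(a,f)\|_{1/\nu}\le C\se(\|f\|_2+\|g\|_\nu)$. By \eqref{bb}, $|\langle bf,f\rangle|\le C\|f\|_2^2+C\eps^{-1/2}\|g\|_\nu^2$. Green's formula and Young's inequality therefore yield
\[
\frac d{dt}\|f\|_2^2+\frac c\eps\|g\|_\nu^2\le\int v_3|f^0|_3^2\,dv+C\Big(\|f\|_2^2+\tfrac1\eps\|p\|_{(k)}\|f\|_2+\|PS\|_2^2+\eps\|S\|_{1/\nu}^2\Big).
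\]

On the wall write $f^0=z\sqrt{M^0}+\tilde f$, where $z(t,\bar x)$ is chosen so that $\int_{v_3<0}v_3\sqrt{M^0}\tilde f\,dv=0$. Then $\tilde f=r$ for $v_3>0$, and so $\int v_3\sqrt{M^0}\tilde f\,dv=0$. The function $|z\sqrt{M^0}|_3$ is even in $v_3$, since $\uu_3^0=0$. Multiplication by $\sqrt{M^0}$ is symmetric on $\mathcal H^3$ up to an error $O(\se e^{-c|v|^2})$. Hence
\[
\int v_3|f^0|_3^2\,dv\le\int v_3|\tilde f|_3^2\,dv+C\se|z|_3\Big(\int|v_3||\tilde f|_3^2\,dv\Big)^{1/2}\le C[r]_5^2+C\eps|z|_3^2 .
\]
Both $\se|z|_3$ and $\|f\|_2$ are at most $C\|f\|_{(5)}$. Since $\omega\ge\eps$, the terms involving $p$ and $f$ on the right of the energy inequality are bounded by $C(X^2+Y^2)\eps^{-1}\omega\Theta^2$. Finally, $\int_0^t\eps^{-1}\omega\Theta^2\,ds\le\Theta(t)^2/2\Lambda$.\qed

\subsection{$L^\infty$ estimates: proof of Lemma \ref{Linf}}\label{ssinf}
We begin with damped transport.

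\begin{lemma}\label{tr}
Let $j\ge5$. Let $\tilde\omega(t),\varpi(t)>0$ satisfy $\varpi(0)\ge1$ and $\eps\varpi'/\varpi\ge\Lambda\tilde\omega-\nu_0/2$. Suppose that $D\psi+\eps^{-1}\nu\psi=\eps^{-1}h$, and that
\begin{gather*}
\|h(t,\cdot,v)\|_E\le\varpi w_j\big(A_1\jv\one_{|v|>N}+A_2\tilde\omega+A_3\jv\big),\\
|\psi|_3\le Ce^{-c|v|^2}\int_{v_3'<0}|v_3'||\psi|_3\,dv'+|\tilde r|_3\quad\text{on }\Sigma_- .
\end{gather*}
Then
\[
\sup_t\frac{\|\psi\|_{(j)}}\varpi\le\Big(\frac2{\nu_0}+\frac{C_j}N\Big)A_1+C_j\Big(\frac{A_2}\Lambda+A_3+\|\psi(0)\|_{(j)}+\se\sup_t\frac{[\tilde r]_j}\varpi\Big).
\]
\end{lemma}

\begin{proof}
Translations in $\bar x$ are isometries of $\mathcal H^3$, and $(\nu\psi,\psi)_{\mathcal H^3}\ge\nu_0\jv|\psi|_3^2$ for small $\eps$. Hence $|\psi|_3$ is bounded by a damped initial or boundary value, plus
\[
\mathcal T|h|_3=\frac1\eps\int_0^te^{-\nu_0\jv(t-s)/\eps}\,|h|_3\big(s,x_3-(t-s)v_3,v\big)\,ds,
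\]
where $h$ is extended by zero to $x_3<0$. The hypothesis on $\varpi$ implies
\[
\frac1\eps\int_0^te^{-\nu_0\jv(t-s)/\eps}\varpi(s)\big(\tfrac12\nu_0\jv+\Lambda\tilde\omega(s)\big)ds\le\varpi(t).
\]
By Minkowski's inequality,
\[
\big\|\mathcal T|h|_3\big\|_Z\le\varpi w_j\Big(\frac{2A_1}{\nu_0}\one_{|v|>N}+\frac{A_2}\Lambda+\frac{2A_3}{\nu_0}\Big).
\]
For $v_3\le0$ there is no boundary term. So $\se$ times the outgoing flux is at most $C\varpi(A_1/N+A_2/\Lambda+A_3+\|\psi(0)\|_{(j)})$. For $v_3>0$ the boundary term is at most
\[
e^{-\nu_0x_3/2\eps}\varpi(t)\sup_s\varpi(s)^{-1}|\psi|_3(s,0,v).
\]
Since $\|e^{-\nu_0x_3/2\eps}\|_Z\le C\se$, the claim follows.
\end{proof}

\emph{The estimate of $p$.} Since $\Pi$ has zero mass, $|\nu[\Pi]|_*\le C\omega^2$. By \eqref{gain} and Minkowski's inequality, for $N\ge N(k)$,
\begin{equation}\label{small}
\big\|\one_{|v|>N}\mathcal Kp+2Q(\Pi,p)\big\|_E\le\Big(\frac{C_*}k\jv\one_{|v|>N}+C_{k,N}\,\omega\Big)w_k\|p\|_{(k)},
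\end{equation}
where $C_*$ is independent of $k$. We also have
\begin{gather*}
\|Q(\sM a,p)\|_{(k-1)}\le C\se\|p\|_{(k)},\\
\|Q(\Pi,\sM f)\|_{(k)}+\eps\|\one_{|v|>\eps^{-1/4}}(D\sM)f\|_{(k)}\le C\omega^2\|f\|_{(5)} .
\end{gather*}
Apply Lemma \ref{tr} with $\tilde\omega=\omega$ and $\varpi=\omega\Theta$, which is allowed because $\lambda\le\nu_0/2$. We get
\[
X\le\Big(\frac2{\nu_0}+\frac{C_k}N\Big)\frac{C_*}kX+C\Big(\frac{X+Y}\Lambda+\se X+\DD\Big).
\]
Choose $k$, and then $N$, so that the first coefficient is at most $\frac12$. The bound for $X$ follows.

\emph{The estimate of $f$.} Write its equation as $Df+\eps^{-1}\nu f=\eps^{-1}(Kf+h)$. By \eqref{bb} and \eqref{Gam}, $\|h\|_{(4)}\le CB\Theta$, where $B=X+\se Y+\DD$. Let $n(t,x_3)=\||f|_3\|_{L^2_v}$. By \eqref{Grad}, for any $N_1\ge1$,
\[
\|Kf\|_{(5)}\le CN_1^{-1}Y\Theta+C_{N_1}\|n\|_Z .
\]
Lemma \ref{tr} with $\varpi=\Theta$ and $N_1$ large gives
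\begin{equation}\label{Y1}
Y\le CB+C\sup_t\Theta^{-1}\|n\|_Z .
\end{equation}
Since $\|n\|_{L^2}=\|f\|_2$, only $\sup_{x_3}n$ remains to be bounded.

The proof of Lemma \ref{tr} shows that $|f|_3\le n_1+n_2+C\eps^{-1/2}B\Theta w_5$, where
\[
n_1=\mathcal T|Kf|_3,\qquad n_2=Ce^{-c|v|^2}\sup_{s\le t}\int|v_3'|\,n_1(s,0,v')\,dv' .
\]
We have $n_1\le C\eps^{-1/2}Y\Theta w_5$. On the other hand, $|Kf|_3\le Cn$ by \eqref{Grad}. Minkowski's inequality and the change of variable $v_3\mapsto x_3-(t-s)v_3$ give
\[
\|n_1\|_{L^2(|v|\le N_2)}\le\frac{CN_2}\eps\int_0^t\frac{e^{-\nu_0(t-s)/\eps}}{\sqrt{t-s}}\|f(s)\|_2\,ds\le\frac{CN_2}{\se}\sup_{s\le t}\|f(s)\|_2 .
\]
We use this bound for $|v|\le N_2$ and the previous one for $|v|>N_2$, both in $n_1$ and in $n_2$. The result is
\[
\se\sup_{x_3}n\le C(Y/N_2+B)\Theta+C_{N_2}\sup_{s\le t}\|f(s)\|_2 .
\]
Insert this in \eqref{Y1}, take $N_2$ large and then $\eps$ small. The bound for $Y$ follows.

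\emph{Existence.} The damped transport problem with diffusive reflection is solved explicitly, first for $v_3\le0$ and then for $v_3>0$. Treat all the other terms of \eqref{lin} as sources, and use Lemma \ref{tr} with $\tilde\omega=1$ and $\varpi=e^{\Lambda t/\eps}$. The terms containing $a$ or $b$ have $A_3=O(\se)$. The first term on the right of \eqref{small} contributes a factor at most $\frac12$. All the remaining terms, including $Kf$, are of type $A_2$. So the iteration is a contraction for large $\Lambda$.\qed

\subsection{Normal regularity: proof of Lemma \ref{normal}}
By linearity we may take $\DD=1$. In this proof $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2((0,\tau)\times\R_+;\mathcal H^2)$.

The microscopic part of $v_3Pf$ is $\sum_j\mathcal A_{3j}u_j+\sqrt T\mathcal B_3\theta$, and these four functions of $v$ are mutually orthogonal. So suitable multiples $\psi_i$ of them satisfy $\int v_3\psi_iPf\,dv=V_i$. Test the second equation of \eqref{lin} against the $\psi_i$, and against the elements of $\ker L$ that extract $V$ from $f$. We obtain
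\begin{equation}\label{mom}
\p_{x_3}(V+G_1)+\p_tG_2=H_1,\qquad\p_tV+\p_{x_3}G_3=H_2 .
\end{equation}
Here $G_1,G_2$ are moments of $g$, and $G_3$ is a moment of $f$. The $H_i$ are sums of moments of
\[
f,\quad\nabla_{\bar x}f,\quad\eps^{-1}Lg,\quad\eps^{-1}\one_{|v|\le N}M^{-1/2}\mathcal Kp,\quad\eps^{-1}\Gamma(a,f),\quad bf,\quad S .
\]
Recall that $|\nabla_{\bar x}f|_2\le C\eps^{-1/2}|f|_3$ and $\|\omega\|_{L^2_t}\le C\se$. Then \eqref{lin1} gives
\[
\|G_1\|+\|G_2\|\le C\se,\qquad\|H_1\|+\|H_2\|\le C\eps^{-1/2},\qquad\sup_t\|(V,G_2,G_3)\|_E\le C .
\]

For $0<\ell\le\se$ let $\Delta\psi=\psi(\cdot+\ell)-\psi$ and $I\psi=\int_{x_3}^{x_3+\ell}\psi$. The first equation in \eqref{mom} becomes
\[
\Delta V=IH_1-\Delta G_1-\p_tIG_2 .
\]
In particular $IG_2\in H^1_{t,x_3}$, so it is an admissible test function for the second equation. Multiplying by $\Delta V$ and integrating by parts, we find
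\begin{align*}
\|\Delta V\|^2={}&(\Delta V,IH_1-\Delta G_1)-\Big[\int_0^\infty(\Delta V,IG_2)_{\mathcal H^2}\,dx_3\Big]_{t=0}^{t=\tau}\\
&+(\Delta H_2,IG_2)+(\Delta G_3,\Delta G_2)+\int_0^\tau(\Delta G_3,IG_2)_{\mathcal H^2}\big|_{x_3=0}\,dt .
\end{align*}
The operator $I$ has norm at most $\ell$ on $L^2(\R_+)$, and at most $\ell^{1/2}$ from $L^2$ to $L^\infty$. Up to a constant, the five terms are therefore bounded by
\[
\|\Delta V\|(\ell\eps^{-1/2}+\se),\qquad\ell,\qquad\ell,\qquad\se,\qquad\eps^{-1/2}\ell^{1/2}\se .
\]
Consequently
\begin{equation}\label{incr}
\|\Delta V\|\le C\big(\ell\eps^{-1/2}+\ell^{1/4}+\eps^{1/4}\big).
\end{equation}

Averaging \eqref{incr} over $\ell\le\eps$ gives $\|V-V_\eps\|\le C\eps^{1/4}$. Next, $V_{2\ell}-V_\ell=(2\ell)^{-1}I\Delta V$. For $\eps\le\ell\le\se$ this gives
\[
\|V_{2\ell}-V_\ell\|_{L^2_tL^\infty_{x_3}\mathcal H^2}\le C\big(\ell^{1/2}\eps^{-1/2}+\ell^{-1/4}\big).
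\]
The sum over $\ell=2^j\eps\le\se$ is $O(\eps^{-1/4})$. For the first $\ell=2^j\eps>\se$, we have $\|V_\ell\|_{L^2_tL^\infty_{x_3}\mathcal H^2}\le\ell^{-1/2}\|V\|\le C\eps^{-1/4}$. This proves \eqref{lin2}.\qed

\subsection{Positivity and uniqueness}\label{sspos}
The proof of Lemma \ref{tr} also applies to nonnegative subsolutions, with $|\cdot|_3$ replaced by $\sup_{\bar x}$ and $\|\cdot\|_E$ by $\se\sup_x$. We use this version with $\tilde\omega=1$ and $\varpi=e^{\Lambda t/\eps}$.

The solution $F$ constructed above satisfies
\[
|F|\le\phi_1+C\eps^{1/4}w_k,\qquad|\nu[F]-\nu|\le C+C\eps^{1/4}\jv,
\]
where $\phi_1$ is rapidly decreasing and independent of $k$. Its negative part obeys
\[
DF_-+\tfrac1\eps\nu F_-\le\tfrac1\eps\big(2Q^+(|F|,F_-)+|\nu[F]-\nu|F_-\big),\qquad\gamma_wF_-\le0 .
\]
By \eqref{gain}, the right side has $A_1=O(1/k)$, $A_2=O(1)$ and $A_3=O(\eps^{1/4})$, relative to the weighted norm of $F_-$. Choose $k,N,\Lambda$ large, in this order, and $\eps$ small. If $F_\eps^{in}\ge0$, that norm is at most half of itself. Hence $F\ge0$.

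Let $F'$ be another solution with $\jv^kF'$ bounded, and suppose that $F'=F$ up to time $t_0$. The difference $d=F'-F$ solves $Dd=\eps^{-1}(2Q(F,d)+Q(d,d))$ with $\gamma_wd=0$. The right side is bounded in $L^\infty_{k-1}$, so $|d|\le C'(t-t_0)w_{k-1}$, where $C'$ depends on $\eps$ and $F'$ but not on $t_0$. On a short time interval, $Q(d,d)$ is therefore a term of type $A_3$ with a small coefficient. The preceding argument, with weight $k-1$, gives $d=0$ on that interval. Iterating, we get $d=0$ on $[0,\tau]$. This completes the proof of Theorem \ref{stab}.\qed

\appendix
\section{Collision estimates}\label{app}

For hard spheres $Q^+$ is symmetric, and Carleman's representation \cite{Car} reads
\begin{equation}\label{Carl}
Q^+(\phi,\psi)(v)=c\int_{\R^3}\frac{\phi(y)}{|v-y|}\int_{v+(v-y)^\perp}\psi\,dS\,dy .
\end{equation}

\begin{lemma}
Let $k\ge5$, and let $\phi\ge0$ be rapidly decreasing. With an absolute constant $C_0$,
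\begin{equation}\label{gain}
Q^+(\phi,w_k)\le\Big(\frac{C_0}k\|\phi\|_{L^1}\jv+C_{k,\phi}\Big)w_k,\qquad Q^+(w_k,w_k)\le C_kw_{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $|v|$ is large. The integral of $w_k$ over a plane at distance $d$ from the origin is $\frac{2\pi}{k-2}\langle d\rangle^{2-k}$. For the plane in \eqref{Carl}, $d^2\ge|v|^2-|y|^2$. If $|y|\le\jv/\sqrt k$, then $\langle d\rangle^{2-k}\le C_0\jv^{2-k}$ and $|v-y|\ge\jv/4$. The other values of $y$ contribute $O(w_k)$, by the decay of $\phi$. This proves the first bound.

For the second, symmetry lets us assume that $y$ is the larger of $v',v_*'$, so that $|y|\ge|v|/\sqrt2$. Writing $y=v+\varrho\sigma$, we obtain
\[
Q^+(w_k,w_k)\le C_k\int_{\mathbb S^2}\langle v\cdot\sigma\rangle^{2-k}d\sigma\int_0^\infty\frac{\varrho\,d\varrho}{(\jv+\varrho)^k}\le C_k\jv^{-1}\jv^{2-k}.\qedhere
\]
\end{proof}

By Hilbert's formula, the kernel of $K$ and each of its derivatives in $(\rho,\uu,T)$ are bounded, on compact parameter sets, by
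\[
\mathbf k(v,y)=\frac C{|v-y|}\exp\Big(-c|v-y|^2-c\frac{(|v|^2-|y|^2)^2}{|v-y|^2}\Big).
\]
Grad's estimates \cite{Gr} give
\begin{equation}\label{Grad}
\int\mathbf k(v,y)w_j(y)\,dy\le C_jw_{j+1}(v),\qquad\sup_v\int\mathbf k(v,y)^2\,dy<\infty .
\end{equation}
Together with the spectral gap, they show that $L+P:L^\infty_{j+1}\to L^\infty_j$ is an isomorphism for $j\ge2$, depending smoothly on the parameters. This justifies our use of $L^{-1}$.

Finally, $M$ enters $\Gamma$ only through the factor $\sqrt{M(v_*)}$. So $\Gamma$ and its derivatives in the parameters are dominated by
\[
\Gamma_0(n,m)=\iint|(v-v_*)\cdot\sigma|e^{-c|v_*|^2}\big(n(v')m(v_*')+n(v)m(v_*)+m(v)n(v_*)\big)\,d\sigma\,dv_* .
\]
This form satisfies
\begin{equation}\label{Gam}
\Gamma_0(w_5,w_5)\le Cw_4,\qquad\|\jv^{-1/2}\Gamma_0(w_5,n)\|_{L^2_v}\le C\|\jv^{1/2}n\|_{L^2_v}.
\end{equation}
The first bound follows from $\jv\le\langle v'\rangle\langle v_*'\rangle$. The second follows by duality, the Cauchy--Schwarz inequality and the change of variables $(v,v_*)\mapsto(v',v_*')$.

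\begin{thebibliography}{99}
\bibitem{Ar} L. Arkeryd, $L^\infty$ estimates for the space-homogeneous Boltzmann equation, J. Stat. Phys. 31 (1983).
\bibitem{AEP} L. Arkeryd, R. Esposito, M. Pulvirenti, The Boltzmann equation for weakly inhomogeneous data, Comm. Math. Phys. 111 (1987).
\bibitem{BCN} C. Bardos, R. Caflisch, B. Nicolaenko, The Milne and Kramers problems for the Boltzmann equation of a hard sphere gas, Comm. Pure Appl. Math. 39 (1986).
\bibitem{Ca} R. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, Comm. Pure Appl. Math. 33 (1980).
\bibitem{Car} T. Carleman, Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz, Almqvist \& Wiksell, 1957.
\bibitem{DLi} R. Duan, Z. Li, Polynomial tail solutions of the non-cutoff Boltzmann equation near local Maxwellians, arXiv:2407.08346.
\bibitem{DL} R. Duan, S. Liu, The Boltzmann equation for uniform shear flow, Arch. Ration. Mech. Anal. 242 (2021).
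\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim, R. Marra, Stationary solutions to the Boltzmann equation in the hydrodynamic limit, Ann. PDE 4 (2018).
\bibitem{Gr} H. Grad, Asymptotic theory of the Boltzmann equation, Phys. Fluids 6 (1963); Part II in Rarefied Gas Dynamics, Vol. 1, Academic Press, 1963.
\bibitem{GMM} M. P. Gualdani, S. Mischler, C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, M\'em. Soc. Math. Fr. 153 (2017).
\bibitem{Gu} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, Arch. Ration. Mech. Anal. 197 (2010).
\bibitem{GHW} Y. Guo, F. Huang, Y. Wang, Hilbert expansion of the Boltzmann equation with specular boundary condition in half-space, Arch. Ration. Mech. Anal. 241 (2021); arXiv:2008.07705.
\bibitem{GJJ} Y. Guo, J. Jang, N. Jiang, Acoustic limit for the Boltzmann equation in optimal scaling, Comm. Pure Appl. Math. 63 (2010).
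\bibitem{HW} F. Huang, Y. Wang, Boundary layer solution of the Boltzmann equation for diffusive reflection boundary conditions in half-space, SIAM J. Math. Anal. 54 (2022); numbering as in arXiv:2104.03447.
\bibitem{JK} J. Jang, C. Kim, Incompressible Euler limit from Boltzmann equation with diffuse boundary condition for analytic data, arXiv:2005.12192.
\bibitem{JLT} N. Jiang, Y.-L. Luo, S. Tang, Compressible Euler limit from Boltzmann equation with complete diffusive boundary condition in half-space, arXiv, April 2021.
\bibitem{JLT2} N. Jiang, Y.-L. Luo, S. Tang, Compressible Euler limit from Boltzmann equation with Maxwell reflection boundary condition in half-space, arXiv:2101.11199.
\bibitem{JWWZ} N. Jiang, C. Wang, Y. Wu, Z. Zhang, Incompressible Euler limit from the Boltzmann equation with Maxwell reflection boundary condition in the half-space, arXiv:2506.18420.
\bibitem{KN} C. Kim, T. T. Nguyen, Validity of Prandtl's boundary layer from the Boltzmann theory, arXiv:2410.16160.
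\bibitem{La} M. Lachowicz, On the initial layer and the existence theorem for the nonlinear Boltzmann equation, Math. Methods Appl. Sci. 9 (1987).
\bibitem{Lax} P. D. Lax, Asymptotic solutions of oscillatory initial value problems, Duke Math. J. 24 (1957).
\bibitem{LM} X. Lu, C. Mouhot, On measure solutions of the Boltzmann equation, part II: rate of convergence to equilibrium, J. Differential Equations 258 (2015); arXiv:1306.0764.
\bibitem{Ni} T. Nishida, Fluid dynamical limit of the nonlinear Boltzmann equation to the level of the compressible Euler equation, Comm. Math. Phys. 61 (1978).
\bibitem{OW} J. Ouyang, Y. Wang, Hilbert expansion of Boltzmann equation with soft potentials and specular boundary condition in half-space, arXiv:2310.02337.
\bibitem{Sc} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, Comm. Math. Phys. 104 (1986).
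\bibitem{So} Y. Sone, Molecular Gas Dynamics, Birkh\"auser, 2007.
\bibitem{UA} S. Ukai, K. Asano, The Euler limit and initial layer of the nonlinear Boltzmann equation, Hokkaido Math. J. 12 (1983).
\bibitem{WO} L. Wu, Z. Ouyang, Asymptotic analysis of Boltzmann equation in bounded domains, arXiv:2008.10507.
\end{thebibliography}

\end{document}
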